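\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LW}{\mathsf{LW}}
\newcommand{\E}{\mathbb{E}}

\title{Every Deadline Falls, but When?\\ An Erd\H{o}s--R\'enyi Law for MDPs with Window Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Window objectives strengthen parity and mean-payoff by asking every window of a run to close within $\lambda$ steps. In Markov decision processes (MDPs) they obey a zero-one law, due to Brihaye, Delgrange, Oualhadj and Randour: unless the controller can win with randomness treated as an adversary, every bound $\lambda$ is almost surely exceeded infinitely often.

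We determine the best time bounds that remain achievable. In every end-component, the optimal expected time before some window exceeds $\lambda$ is either infinite for large $\lambda$, or $O(\lambda^2)$, or $\exp(h\lambda\pm\lambda^{5/6})$ for a constant $h>0$. In the last case, some strategy almost surely closes the window opened at time $t$ within $(1/h+o(1))\ln t$ steps, and no strategy achieves a smaller constant. We assume no irreducibility, and finite-memory strategies are not optimal in general. Still, $h$ can be approximated within $\varepsilon$ in time polynomial in $1/\varepsilon$ and the size of the MDP, with weights in unary. The main tool is a scaling theorem that turns optimal play for one deadline into near-optimal play for all much longer ones.
\end{abstract}

\section{Introduction}

\paragraph{Time bounds in synthesis.}
Parity and mean-payoff objectives constrain a run only in the limit, so they tolerate arbitrarily long delays. \emph{Window objectives}~\cite{CDRR15,BHR16} rule such delays out. A window opens at every step. It closes when the weights seen since it opened have a non-negative sum (mean-payoff), or when an even priority appears that is smaller than all those seen since it opened (parity). The controller must close windows within $\lambda$ steps, either for a given $\lambda$ or for some $\lambda$.

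\paragraph{The zero-one law.}
Brihaye, Delgrange, Oualhadj and Randour~\cite{BDOR20} brought these objectives to MDPs. Their central result sorts end-components (ECs) into two kinds. In a \emph{good} EC, the controller can bound the windows from some state even if an adversary resolves the random choices. In any other EC, every bound is exceeded infinitely often with probability one. The classification ignores the values of the probabilities. A server that completes a request with probability $0.999$ per step thus gets the same verdict as one that does so with probability $0.001$: it offers no time bound.

\paragraph{Growing windows.}
What time bounds \emph{can} a controller offer in an EC that is not good? We ask this in two forms. For a fixed $\lambda$, how long can the first violation be postponed? On an infinite run, how slowly can the windows be made to grow? Without control, the prototype answer is the law of Erd\H{o}s and R\'enyi~\cite{ER70}: the longest run of heads in $t$ fair tosses has length about $\log_2t$. We prove such a law for optimally controlled processes.

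\paragraph{Example.}
Consider the MDP of Fig.~\ref{fig:ex}. A request is issued in $u$, where the controller may \emph{wait} for a fair coin to serve it. It may also \emph{leave}, which serves the request at once but issues another one in $v$, where waiting is the only option. Every bound is exceeded eventually, and the two options look equally bad. Indeed, under any finite-memory strategy the windows grow to $\log_2t$. Yet a controller that knows the deadline $\lambda$ can wait until the last moment and then leave. A violation now takes about $2\lambda$ unlucky tosses in a row, and the windows can be held to $\frac12\log_2t$.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[->,>=stealth,st/.style={draw,circle,minimum size=8mm},ac/.style={fill,circle,inner sep=1.3pt}]
\node[st,label=above:{$0$}] (r) at (0,0) {$r$};
\node[st,label=above:{$1$}] (u) at (3,0) {$u$};
\node[st,label=above:{$0$}] (e) at (6,0) {$e$};
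\node[st,label=above:{$1$}] (v) at (9,0) {$v$};
\node[ac] (a) at (3,-1.3) {};
\node[ac] (b) at (9,-2) {};
\draw (r)--(u);
\draw (u)--node[above]{\small leave}(e);
\draw (e)--(v);
\draw (u)--node[left]{\small wait}(a);
\draw (a) to[out=0,in=-45] node[right]{\small $\frac12$} (u);
\draw (a) to[out=180,in=-45] node[below]{\small $\frac12$} (r);
\draw (v)--(b);
\draw (b) to[out=0,in=-45] node[right]{\small $\frac12$} (v);
\draw (b) to[out=185,in=-90,looseness=0.6] node[below]{\small $\frac12$} (r);
\end{tikzpicture}
\caption{An MDP, with priorities above the states, in which watching the clock halves the optimal window length.}
\label{fig:ex}
\end{figure}

\paragraph{Our contributions.}
Let $T_\C(\lambda)$ be the largest expected time that the controller can spend in an EC $\C$ before some window exceeds $\lambda$. Table~\ref{tab} gives an overview. All results hold for both parity and mean-payoff.
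\begin{enumerate}
\item Every EC that is not good has an \emph{exponent} $h\ge0$ such that $|\ln T_\C(\lambda)-h\lambda|\le\lambda^{5/6}$ for all $\lambda$ beyond a bound that is polynomial in the MDP with unary weights (Thm.~\ref{thm:exponent}).
\item The exponent gives the exact optimal growth $(\ln t)/h$ of the windows. This determines the maximal probability of keeping windows logarithmic with a given constant in any MDP (Thm.~\ref{thm:law}).
\item There is a gap: if $h=0$, then $T_\C(\lambda)=O(\lambda^2)$. Whether $h>0$ is decidable in polynomial time (Thm.~\ref{thm:class}).
\item The exponent has an additive approximation scheme, fully polynomial for parity and pseudo-polynomial for mean-payoff (Thm.~\ref{thm:algo}).
\end{enumerate}

\begin{table}[tbh]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
exponent & $T_\C(\lambda)$ for large $\lambda$ & longest windows near time $t$ & status in \cite{BDOR20}\\
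\hline\hline
$h=\infty$ & infinite & bounded & good\\
\hline
$0<h<\infty$ & $\exp(h\lambda\pm\lambda^{5/6})$ & $(1/h+o(1))\ln t$ & probability zero\\
\hline
$h=0$ & $O(\lambda^2)$ & at least $t^{1/2-o(1)}$ & probability zero\\
\hline
\end{tabular}
\caption{The three kinds of EC, under optimal control. The last two rows are new.}
\label{tab}
\end{table}

\paragraph{Comments on our results.}
Logarithmic upper and lower bounds with different constants are easy to obtain. The difficulty is to show that a sharp constant exists and to compute it. As the example shows, the best action depends on the time left, and risks taken in successive windows multiply. So $h$ is not the decay rate of any fixed finite Markov chain induced by a strategy. Subadditivity does not apply directly either, because a play for deadline $\lambda$ may end in a state from which it cannot be repeated. For mean-payoff, a single unit of weight can moreover decide whether a window closes, so approximate tracking of the sum is not enough.

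Our solution is to slow a strategy down instead of repeating it. We keep a \emph{script}, which is a play for the short deadline, and we delete cycles from it so that they are played again. A two-phase rule makes the real play a scaled copy of the script and never errs on the sign of the sum (Lem.~\ref{lem:edit}).

\paragraph{Related work.}
The closest work is~\cite{BDOR20}, from which we take the unfoldings and the reduction to ECs. Bounded windows and finitary objectives in stochastic games also reduce to non-stochastic games~\cite{CHH09,DGG25}. Expected window values and combinations of guarantees are studied in~\cite{BGR19,GG25,GG26}. These works all keep the window length fixed or bounded along a run.

Laws of Erd\H{o}s--R\'enyi type are classical for independent and Markov-dependent sums~\cite{ER70,DK91,DZ98}. Risk-sensitive control and entropy games optimize the growth rate of a multiplicative payoff~\cite{HM72,Rot84,AGGG19}, with no deadline and no constraint on partial sums. Optimal tail exponents are known for particular queueing systems, e.g.~\cite{SR01}. We know of no earlier law of this type for general finite MDPs.

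Several of our tools have a history. Cycle erasure goes back to~\cite{EM79}. Steering by an inner product is Blackwell's approachability argument~\cite{Bla56}; see~\cite{JLS15} for half-spaces of cycles in energy games. Following an auxiliary play is akin to control with a guide~\cite{KS88}. Lem.~\ref{lem:use} is an estimate in the style of Freidlin and Wentzell~\cite{FW84}. The criterion for $h>0$ uses the zero-weight ECs of~\cite{BBDGS18}.

\paragraph{Outline.}
Sect.~\ref{sec:prelim} fixes notation. Sect.~\ref{sec:windows} defines growing windows and reduces $T_\C$ to a return probability. Sect.~\ref{sec:round} proves the scaling theorem for one window. Sect.~\ref{sec:ec} derives the exponent of an EC, and Sect.~\ref{sec:general} treats general MDPs. Sect.~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Markov decision processes.}
An MDP $\M=(S,A,\delta)$ has finitely many states and actions. Each state $s$ has a non-empty set $A(s)$ of available actions, and $a\in A(s)$ leads to $s'$ with rational probability $\delta(s,a,s')$. We assume that each action is available in only one state. Runs are written $s_0a_0s_1a_1\ldots$ Strategies may use history and randomness, and are \emph{pure} if they do not randomize. An MDP carries either weights $w\colon A\to\{-W,\dots,W\}$, with $W\ge1$, or priorities $p\colon S\to\{0,\dots,d\}$, with $d\le|S|+1$.

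\paragraph{End-components.}
An EC is a strongly connected sub-MDP, and a MEC is a maximal EC. We use the following standard facts~\cite{BK08,Put94}.
\begin{itemize}
\item Under any strategy, the states and actions seen infinitely often almost surely form an EC. So the run \emph{settles} in one MEC. Inside an EC, any state can be reached almost surely.
\item The expected number of visits to states outside all ECs is bounded uniformly over strategies.
\item MECs and maximal reachability probabilities are computable in polynomial time. The latter satisfy the Bellman equations and are attained by pure memoryless strategies.
\item The optimal expected mean payoff $g$ of an EC, its \emph{gain}, is attained in a recurrent class of some memoryless strategy. One can compute in polynomial time both $g$ and a function $z$ such that $w(a)+\sum_{s'}\delta(s,a,s')z(s')\le z(s)+g$ for all $s$ and $a\in A(s)$ in the EC.
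\end{itemize}

\paragraph{Size.}
For the MDP or EC at hand, $n$ is its number of states and $\mu$ its least positive transition probability. We set $m=\max\{2,n,W,\ln(1/\mu)\}$, with $d+1$ in place of $W$ for parity. An integer $\lambda$ is \emph{large} if $\lambda\ge m^{c_0}$. Here $c_0$ is an absolute constant, which we increase finitely many times in the proofs.

\section{Growing windows}\label{sec:windows}

\subsection{Definitions}

\paragraph{Window lengths.}
The \emph{length} $\ell_t\in\{1,2,\dots,\infty\}$ of the window opened at time $t$ is the least $l\ge1$ such that
\begin{itemize}
\item (mean-payoff) $w(a_t)+\dots+w(a_{t+l-1})\ge0$;
\item (parity) $p(s_{t+l-1})$ is even and smaller than each of $p(s_t),\dots,p(s_{t+l-2})$.
\end{itemize}
The fixed window objective of~\cite{BDOR20} asks that $\ell_t\le\lambda$ for all but finitely many $t$. The bounded one asks that $\limsup_t\ell_t<\infty$. We define the \emph{growth} of a run and the \emph{logarithmic window} objectives by
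\[
R=\limsup_{t\to\infty}\frac{\ell_t}{\ln t},\qquad \LW(\kappa)=\{R\le\kappa\}.
\]
Both are prefix-independent.

\paragraph{Rounds.}
The first \emph{round} of a run is the window opened at time $0$. The second starts at time $\ell_0$, and so on. Every window opened during a round is closed by the end of that round; this is the inductive property of~\cite{CDRR15,BHR16}. Given a \emph{deadline} $\lambda$, a \emph{miss} occurs when a round is still open after $\lambda$ steps. For mean-payoff, the \emph{debt} is defined by $x_0=0$ and $x_{t+1}=\max\{0,x_t-w(a_t)\}$. Rounds start exactly when the debt is $0$.

\begin{defi}
The \emph{lifetime} $T_\C(\lambda)$ of an EC $\C$ is the supremum, over initial states and strategies in $\C$, of the expected time of the first miss. The EC is \emph{good} if, for some $\lambda$ and from some state, a strategy in $\C$ avoids misses on all runs.
\end{defi}

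These are the $\mathsf{BW}$-good ECs of~\cite[Sect.~5]{BDOR20}.

\subsection{Returns}

Start a run in a state $b$. We say that it \emph{returns} if a later round starts in $b$ before any miss. Let $f_b(\lambda)$ be the minimal probability of not returning.

For mean-payoff, this is a reachability problem in a finite \emph{unfolding}. Its configurations are $(s,0)$, where a round starts in $s$, and $(s,x,t)$, where a round is open with debt $1\le x\le W\lambda$ and $t<\lambda$ steps left. Configurations with $t=0$ are absorbing misses. The configuration $(b,0)$ is the absorbing target, and a non-absorbing copy of it is the initial configuration. The parity case reduces to this one.

\begin{lem}\label{lem:parity}
For an MDP with priorities and a state $b$, one can build in polynomial time a weighted MDP with at most $n(d+1)$ states, $W=1$ and the same $\mu$, and a state $b'$, such that $f_b(\lambda)=f_{b'}(\lambda)$ for all $\lambda$.
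\end{lem}
\begin{proof}
Use states $(s,o)$, where $o$ is an odd priority or $\infty$. On leaving $s$, replace $o$ by $\min\{o,p(s)\}$ if this is odd, and by $\infty$ otherwise. The step has weight $-1$ if $o$ turns finite, $+1$ if it turns infinite, and $0$ otherwise. From $b'=(b,\infty)$, the debt is $0$ exactly when $o=\infty$, which is exactly when a parity round starts.
\end{proof}

\begin{lem}\label{lem:renewal}
Let $\C$ be an EC, and let $f(\lambda)=\min_bf_b(\lambda)$, computed in $\C$.
\begin{enumerate}
\item[(a)] $1/f(\lambda)\le T_\C(\lambda)\le n\lambda/f(\lambda)$.
\item[(b)] If $\C$ is good, then $f(\lambda)=0$ for some $\lambda$. Otherwise $f(\lambda)\ge\mu^{n\lambda}$ for all $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Start in a minimizing $b$, and restart an optimal strategy at each return. The expected number of starts is $1/f(\lambda)$, and each takes at least one step. Conversely, under any strategy, the expected number of rounds that start in a given $b$ before the first miss is at most $1/f_b(\lambda)$. Each of them contributes at most $\lambda$ steps.

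(b) The first claim follows from (a). For the second, let an adversary choose the successors. Put $X_0=\emptyset$. Let $X_{i+1}$ be the set of states from which the adversary can force the first round either to miss or to be followed by a round starting in $X_i$. These sets increase, so $X_n=X_{n+1}$. From outside $X_n$ the controller can avoid misses forever, hence $X_n$ contains every state. From $b\in X_i\setminus X_{i-1}$, the adversary forces a miss within $n\lambda$ steps, with all later rounds starting in $X_{i-1}$. The random choices agree with the adversary's with probability at least $\mu^{n\lambda}$.
\end{proof}

\subsection{Illustration}

\begin{exa}
In Fig.~\ref{fig:ex}, waiting $\lambda-2$ times and then leaving gives $f_u(\lambda)\le2^{-(\lambda-2)}\cdot2^{-(\lambda-1)}$. Conversely, $2\lambda$ unlucky tosses prevent a return under every strategy, so $f(\lambda)\ge2^{-2\lambda}$. Hence $T_\C(\lambda)=4^{\lambda+o(\lambda)}$, and Thm.~\ref{thm:law} will give the optimal growth $R=1/\ln4$.

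Now fix a finite-memory strategy and a recurrent class of the induced chain. Either \emph{leave} is never played in that class, or $v$ is entered with positive frequency. In both cases, a positive fraction of the steps begin an uninterrupted sequence of fair tosses. So $R\ge1/\ln2$ almost surely.
\end{exa}

\section{A single round: play it again}\label{sec:round}

In this section $\M$ is any weighted MDP.

\subsection{The round game}

A function $U\colon S\to\mathbb{R}_{\ge0}$ will measure, on a logarithmic scale, how safe it is to start the next round in each state. In the \emph{round game} for $U$, the controller starts in $s$ with debt $x$ and $t$ steps left, and minimizes an expected penalty. Each action $a$ subtracts $w(a)$ from the debt. If the debt is at most $0$ in a state $s'$, the game ends with penalty $e^{-U(s')}$. If time runs out with a positive debt, the penalty is $1$. In addition, an opponent may stop the game in any state $s'$, with penalty $e^{-U(s')}$. This last rule ensures that closing a round never hurts the controller.

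By backward induction, the value is $\exp(-\Gamma^U_t(s,x))$. Here $\Gamma_t^U(s,x)=U(s)$ for $x\le0$, $\Gamma^U_0(s,x)=0$ for $x>0$, and otherwise
\begin{equation}\label{eq:gamma}
\Gamma^U_t(s,x)=\min\Big\{U(s),\ \max_{a\in A(s)}\Big(-\ln\sum_{s'}\delta(s,a,s')\,e^{-\Gamma^U_{t-1}(s',\,x-w(a))}\Big)\Big\}.
\end{equation}
By induction, $0\le\Gamma_t^U(s,x)\le U(s)$, and $\Gamma^U_t(s,x)$ is non-increasing in $x$ and non-decreasing in $t$.

Our aim is to show that multiplying both $U$ and $t$ by $N$ multiplies $\Gamma$ by about $N$. The core of the argument involves no probabilities.

\subsection{Editing a script}

A \emph{script} is a finite sequence of states whose steps carry labels $z=(z_1,z_2,z_3)$, with $z_1\in\mathbb{Z}$, $z_2=1$ and $|z_1|,|z_3|\le B$, where $B\ge1$. The label $z(\gamma)$ of a contiguous segment $\gamma$ is the sum of the labels of its steps. A \emph{cycle} is a non-empty contiguous segment that begins and ends in the same state. By jumping repeatedly to the last occurrence of the current state, one sees that
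\begin{equation}\label{eq:split}
\text{every segment is a concatenation of cycles and at most $n-1$ single steps.}
\end{equation}

Consider the following process. The script starts as a single state. An adversary repeatedly appends a labelled step, never making the script longer than $\lambda$ steps. After each step, an \emph{editor} may delete a cycle at the end of the script. Let $Y$ be the label of the current script, and $Z$ the total label of everything deleted so far. Thus $Y+Z$ is the total label of all steps ever appended.

\begin{lem}[Editing]\label{lem:edit}
Let $\lambda$ exceed a suitable absolute constant, let $nB\le\lambda^{0.01}$, and let $N\ge2$ be real. The editor can ensure that at all times, both before and after deletions,
\begin{enumerate}
\item[(a)] $|Y_i+Z_i-NY_i|\le N\lambda^{0.8}$ for $i=2,3$;
\item[(b)] if $Y_1\le\sqrt\lambda$, then $Z_1\le0$.
\end{enumerate}
\end{lem}

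Item (b) has no error term, which is what the closing of windows requires. To obtain it, the editor first deletes only cycles with $z_1\le0$. It lifts this restriction once it has built up a margin that exceeds all future errors.

\begin{proof}
Put $\nu=N-1$ and $H=Z/\nu-Y$. For (a), it suffices to keep $|H_2|,|H_3|\le\lambda^{0.8}$. Let
\[
L=\lceil\lambda^{0.4}\rceil,\qquad \Delta=\lambda^{0.8},\qquad\Theta=\lambda^{0.75},\qquad G=\lambda^{1.44}.
\]
We write $|\cdot|$ for the Euclidean norm of a vector.

\emph{The rule.} The editor works in \emph{epochs}, and deletes only steps appended in the current epoch. An epoch ends when, after the editor's move, $L$ of its steps survive or at least $\nu L$ have been deleted. At most $2\nu L$ steps are deleted in an epoch. So during an epoch, each coordinate of $H$ moves by at most $3BL$.

The editor starts in \emph{phase one}. It moves for good to \emph{phase two} at the first epoch that begins with $H_1\le-\Theta$. Let $H^*$ be the value of $H$ at that moment. At the start of each epoch, the editor fixes the vector
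\[
D=H+(\Delta,0,0)\ \text{ in phase one},\qquad D=H-H^*\ \text{ in phase two}.
\]
A cycle $\gamma$ within the current epoch is \emph{deletable} if $\langle D,z(\gamma)\rangle\le0$ and, in phase one, also $z_1(\gamma)\le0$. Whenever the script ends with a deletable cycle, the editor deletes one. Hence the surviving part of an epoch contains no deletable cycle.

\emph{The invariant.} We show by induction that, at the start of every epoch,
\begin{equation}\label{eq:inv}
|D|^2\le\Delta^2+G\ \text{ in phase one},\qquad |D|^2\le G\ \text{ in phase two}.
\end{equation}
Assume this up to the current epoch. Then $|D|\le2\Delta$. In phase one we have $D_1>\Delta-\Theta$, so $D_2^2+D_3^2\le2\Delta\Theta+G\le3\lambda^{1.55}$. It follows that
\begin{equation}\label{eq:dom}
|D_2|+|D_3|\le\lambda^{0.78}\quad\text{and}\quad D_1\ge nB\,(|D_2|+|D_3|)\qquad\text{in phase one.}
\end{equation}
Throughout the current epoch, in either phase, we therefore have $|H_i|\le\lambda^{0.78}+\sqrt G+6BL\le\lambda^{0.8}$ for $i=2,3$. This gives (a). In phase one $Z_1\le0$ by the rule. In phase two $H_1\le-\Theta+\sqrt G+3BL\le-\sqrt\lambda$, that is, $Z_1/\nu\le Y_1-\sqrt\lambda$. This gives (b).

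\emph{One epoch.} Let $y$ be the label of the surviving part of the epoch. We claim that
\begin{equation}\label{eq:adv}
\langle D,y\rangle\ge-2nB|D|.
\end{equation}
In phase two, this follows from \eqref{eq:split}, since every surviving cycle has $\langle D,z(\gamma)\rangle>0$.

In phase one, scan the surviving part from left to right. If a cycle with $z_1\le0$ starts at the current position, skip it. Otherwise keep one step. The skipped cycles are not deletable, so they contribute positively to $\langle D,y\rangle$. The kept steps form a script $\pi$, say with $k$ steps.

Every cycle of $\pi$ has $z_1\ge1$. Otherwise, reinserting the cycles skipped inside it would give a cycle with $z_1\le0$ that starts at a kept step. Some state occurs more than $k/n$ times in $\pi$, so the part between its first and last occurrence has $z_1\ge k/n-1$. By \eqref{eq:split}, each of the two remaining parts has $z_1\ge-(n-1)B$. Thus $z_1(\pi)\ge k/n-2nB$, and \eqref{eq:dom} yields
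\[
\langle D,z(\pi)\rangle\ge D_1\big(k/n-2nB\big)-kB\big(|D_2|+|D_3|\big)\ge-2nBD_1.
\]
This proves \eqref{eq:adv}.

\emph{Summing up.} Let $\zeta$ be the total label deleted in the epoch, so that $\langle D,\zeta\rangle\le0$. The epoch adds $\zeta/\nu-y$ to $H$. Within a phase, it therefore increases $|D|^2$ by at most
\[
4nB|D|+27B^2L^2\le116\,\lambda^{0.82}.
\]
Among the epochs so far, at most $\lambda/L$ ended with $L$ surviving steps. At most $Z_2/(\nu L)\le2\lambda/L$ ended with $\nu L$ deletions or more, because $Z_2/\nu=Y_2+H_2\le2\lambda$. The total increase is thus at most $348\,\lambda^{1.42}\le G$. Since $|D|=\Delta$ at the start of phase one and $D=0$ at the start of phase two, \eqref{eq:inv} holds for the next epoch.
\end{proof}

\subsection{Scaling}

\begin{thm}[Scaling]\label{thm:scale}
Let $\lambda$ be large, $E=2\lambda^{0.8}$ and $N\ge2$. For all $U\colon S\to\mathbb{R}_{\ge0}$, $s\in S$, integers $x\le\sqrt\lambda$ and $\Lambda\in\mathbb{N}$:
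\begin{enumerate}
\item[(a)] if $\Lambda\ge N(\lambda+E)$, then $\Gamma^{NU}_\Lambda(s,x)\ge N\big(\Gamma^U_\lambda(s,x)-E\big)$;
\item[(b)] if $\Lambda\le N(\lambda-E)$, then $\Gamma^{NU}_\Lambda(s,x)\le N\big(\Gamma^U_\lambda(s,x)+E\big)$.
\end{enumerate}
\end{thm}
\begin{proof}
The case $x\le0$ is immediate, so let $x\ge1$. Call the round game for $NU$ with $\Lambda$ steps the \emph{real} game. Alongside it we keep a script, which is a play of the round game for $U$ from $q_0=(s,x,\lambda)$. For a configuration $q=(s',x',t)$, write $V(q)=\Gamma^U_t(s',x')$. We use $q$ for the last configuration of the script, and $q'$ for a successor of $q$.

Every real step is appended to the script. We then test a stopping condition, and if it fails the editor of Lem.~\ref{lem:edit} moves. The script and the real play are always in the same state. After $j$ real steps we have $j=Y_2+Z_2$, and we write $\Sigma_j=Y_3+Z_3$. All labels will be bounded by $B=\max\{W,\ln(1/\mu),\ln\lambda\}$, and $nB\le\lambda^{0.01}$ for large $\lambda$.

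\emph{(a) The controller follows the script.} It plays an action $a$ attaining the maximum in \eqref{eq:gamma} at $q$. Then $\E[e^{V(q)-V(q')}]\le1$, and in particular $V(q)-V(q')\le\ln(1/\mu)$. Label the step by
\[
z_1=-w(a),\qquad z_3=\max\{V(q)-V(q'),\,-\ln\lambda\}.
\]
Then $\E[e^{z_3}]\le1+1/\lambda$, so $e^{\Sigma_j}(1+1/\lambda)^{-j}$ is a supermartingale. Summing along the script gives $Y_3\ge V(q_0)-V(q)$. By Lem.~\ref{lem:edit}(a),
\begin{equation}\label{eq:up}
-NV(q)\le\Sigma_j-NV(q_0)+N\lambda^{0.8}.
\end{equation}

Fix any stopping rule for the opponent. Let $\tau$ be the first time at which the real game ends, or the script reaches a non-positive debt or $\lambda$ steps. By Lem.~\ref{lem:edit}(a), $\tau\le N(\lambda+\lambda^{0.8})<\Lambda$, so real time has not run out. We check that the real penalty is at most $e^{-NV(q)}$, with $q$ taken at time $\tau$.
\begin{itemize}
\item If the real game ends in $s'$ at time $\tau$, the penalty is $e^{-NU(s')}$, and $U(s')\ge V(q)$.
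\item If the script's debt $x+Y_1$ is non-positive, then $Z_1\le0$ by Lem.~\ref{lem:edit}(b). The real debt $x+Y_1+Z_1$ is then non-positive too, and the previous case applies.
\item If the script has $\lambda$ steps and a positive debt, then $V(q)=0$, and every penalty is at most $1$.
\end{itemize}
Optional stopping gives $\E[e^{\Sigma_\tau}]\le(1+1/\lambda)^{2N\lambda}\le e^{2N}$. By \eqref{eq:up}, the expected penalty is at most $\exp(-NV(q_0)+N\lambda^{0.8}+2N)$. This proves (a).

\emph{(b) The opponent follows the script.} Fix any controller strategy in the real game. Call $q=(s',x',t)$ \emph{finished} if $t=0$ or $V(q)=U(s')$. The latter includes the case $x'\le0$. The opponent stops as soon as $q$ is finished. At an unfinished $q$, \eqref{eq:gamma} gives $\E[e^{V(q)-V(q')}]\ge1$ for \emph{every} action $a$. Label the step by
\[
z_1=w(a),\qquad z_3=\min\{V(q)-V(q'),\,\ln(1/\mu)\}.
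\]
We still have $\E[e^{z_3}]\ge1$, since a successor whose label is truncated contributes at least $1$. If $z_3<-\ln\lambda$, we \emph{discard} the play instead of appending the step, and bound its penalty below by $0$. Such successors contribute at most $1/\lambda$ to $\E[e^{z_3}]$. Let $I_j$ be the indicator that the play has not been discarded. Then $I_je^{\Sigma_j}(1-1/\lambda)^{-j}$ is a submartingale. On plays that are not discarded, $Y_3\le V(q_0)-V(q)$, so
\begin{equation}\label{eq:down}
-NV(q)\ge\Sigma_j-NV(q_0)-N\lambda^{0.8}.
\end{equation}

Let $\tau\le\Lambda$ be the first time at which the play is discarded, $q$ is finished, or real time runs out. While the script's debt $x-Y_1$ is positive, we have $Y_1\le\sqrt\lambda$ and hence $Z_1\le0$. The real debt $x-Y_1-Z_1$ is then positive too. So the real game does not end before $\tau$.

Unless the play is discarded, its penalty is at least $e^{-NV(q)}$. This is clear if $V(q)=U(s')$. Otherwise the real debt is positive, and either real time or the script's time has run out. The script's time cannot run out first, because $\lambda$ script steps require at least $N(\lambda-\lambda^{0.8})>\Lambda$ real steps. So the penalty is $1$.

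Optional stopping gives $\E[I_\tau e^{\Sigma_\tau}]\ge(1-1/\lambda)^{N\lambda}\ge e^{-2N}$. By \eqref{eq:down}, the expected penalty is at least $\exp(-NV(q_0)-N\lambda^{0.8}-2N)$. This proves (b).
\end{proof}

\section{The case of end-components}\label{sec:ec}

A return may take many rounds. We first describe a good return strategy by a certificate that involves only single rounds and short paths. We then scale the certificate.

\paragraph{Certificates.}
Fix a weighted MDP and a state $b$. Put $K=n^2W$ and $\varphi(\lambda)=-\ln f_b(\lambda)\in[0,\infty]$. The function $\varphi$ is non-decreasing. A \emph{route} from $s$ is a path $s_0a_0\ldots s_k$ with $k\ge1$, $s_0=s$ and $s_k=b$, whose debts $x_0=0,x_1,\dots,x_k$ end with $x_k=0$.

\begin{defi}
A \emph{certificate} for deadline $\lambda$, of level $u>0$ and loss $\varepsilon\ge0$, is a function $U\colon S\to[0,u]$ with $U(b)=u$, together with a route of at most $K$ steps from each $s$ with $U(s)>0$, such that
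\begin{equation}\label{eq:cert}
\Gamma^U_\lambda(s',x_{i+1})\ge U(s)-\varepsilon\qquad\text{for all $i<k$ and all $s'$ with }\delta(s_i,a_i,s')>0.
\end{equation}
\end{defi}

In words, the controller can head for $b$ along the route, and loses little if chance takes it off the route.

\begin{lem}\label{lem:extract}
If $0<u\le\varphi(\lambda)$ and $u$ is finite, there is a certificate for $\lambda$ of level $u$ and loss $\varepsilon_0=\ln(2/\mu)$.
\end{lem}
\begin{proof}
For a configuration $q$ of the unfolding, let $\bar f(q)$ be the minimal probability of not reaching the target. Put $F=e^{-u}+(1-e^{-u})\bar f$ and $U(s)=-\ln F(s,0)$. Then $0\le U\le u$ and $U(b)=u$.

We have $F(s,0)\le F(s,x,t)$. Indeed, from $(s,0)$ the controller can imitate a strategy for $(s,x,t)$. Its debt is then never larger, so each of its rounds lies inside an imitated round. Together with the Bellman equations, this gives $-\ln F(s,x,t)=\Gamma^U_t(s,x)$ by induction on $t$.

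Let $U(s)>0$. Let $q_s$ be $(s,0)$ if $s\ne b$, and the initial configuration if $s=b$. In both cases $\bar f(q_s)<1$ and $F(q_s)\le2e^{-U(s)}$. Fix an optimal pure memoryless strategy. Let $X$ be the set of configurations that it can reach from $q_s$ along paths on which $\bar f\le\bar f(q_s)$.

We claim that $X$ contains the target. Suppose not. At each configuration of $X$, the value of $\bar f$ is the average of its values at the successors. So the configurations where $\bar f$ is minimal on $X$ form a closed set that avoids the target. Then $\bar f=1$ on this set, a contradiction.

A path to the target inside $X$ is a route from $s$. Every possible successor $q'$ of one of its steps satisfies $F(q')\le F(q_s)/\mu\le e^{\varepsilon_0-U(s)}$. Since $\Gamma^U_t$ is non-decreasing in $t$, the route satisfies \eqref{eq:cert}.

Finally, take a shortest route from $s$ that satisfies \eqref{eq:cert}. If $i<j<k$ and $s_i=s_j$, then $x_j<x_i$. Otherwise we could cut out the steps from $i$ to $j$. This would increase no later debt, and so would preserve \eqref{eq:cert} and the final debt $0$. Hence the debt can reach a new maximum only on the first visit to a state, and it never exceeds $(n-1)W$. The pairs $(s_i,x_i)$ with $i<k$ are distinct, so $k\le K$.
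\end{proof}

\begin{lem}\label{lem:use}
If there is a certificate for $\lambda$ of level $u$ and loss $\varepsilon$, then
\[
\varphi(\lambda+K)\ge u-n\varepsilon-J,\qquad\text{where }J=n\ln n+nK\ln(1/\mu).
\]
\end{lem}
\begin{proof}
The controller plays in \emph{attempts}. An attempt from $s$ follows the route from $s$ for as long as the successors agree with it. If a step leads off the route, the controller plays optimally in the round game for $U$, with the current debt and $\lambda$ steps. The attempt ends when the route is completed or this game ends.

The outcome is $\bot$ if time runs out or the final state has $U=0$. Otherwise the outcome is the final state. In that case the attempt began and ended with debt $0$ and took at most $\lambda+K$ steps, so it contains no miss for that deadline. We stop at outcome $b$ or $\bot$, and otherwise make a new attempt.

The outcomes form a Markov chain $P$. With $U(\bot)=0$, the length of the routes and \eqref{eq:cert} give
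\[
P(s,b)\ge\mu^K,\qquad P(s,s')\le e^{\varepsilon-U(s)+U(s')}\quad\text{for }s'\ne b.
\]
So the chain stops almost surely, and $f_b(\lambda+K)$ is at most the probability that it goes from $b$ to $\bot$.

Decompose such a trajectory at last visits. It consists of a simple path $b=v_0,v_1,\dots,v_r=\bot$ with $r\le n$, and of loops at the intermediate $v_i$ that avoid $b$. The total probability of all such loops at a state is its expected number of visits before $b$, which is at most $\mu^{-K}$. Along the simple path, the bounds on $P$ telescope to $e^{r\varepsilon-u}$. There are at most $n^n$ simple paths. Hence $f_b(\lambda+K)\le n^n\mu^{-nK}e^{n\varepsilon-u}$.
\end{proof}

\paragraph{The exponent.}
We now move certificates from one deadline to another, in both directions.

\begin{prop}\label{prop:base}
The limit $h_b=\lim_\lambda\varphi(\lambda)/\lambda$ exists in $[0,\infty]$. For large $\lambda$, with $E=2\lambda^{0.8}$,
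\[
\varphi(\lambda)\le h_b(\lambda+E)+3nE\qquad\text{and}\qquad\varphi(\lambda+K)\ge h_b(\lambda-E)-3nE.
\]
\end{prop}
\begin{proof}
For large $\lambda$, the debts along routes of at most $K$ steps are at most $KW\le\sqrt\lambda$. Also $n(E+\varepsilon_0)+J\le3nE$.

\emph{Scaling up.} Let $0<u\le\varphi(\lambda)$ be finite, and take the certificate $U$ of Lem.~\ref{lem:extract}. For $\Lambda\ge4\lambda$, put $N=\Lambda/(\lambda+E)$. By Thm.~\ref{thm:scale}(a), $NU$ with the same routes is a certificate for $\Lambda$ of level $Nu$ and loss $N(E+\varepsilon_0)$. Lem.~\ref{lem:use} gives $\varphi(\Lambda+K)\ge N(u-3nE)$. Hence
\begin{equation}\label{eq:liminf}
\liminf_{\Lambda\to\infty}\frac{\varphi(\Lambda)}{\Lambda}\ge\frac{\varphi(\lambda)-3nE}{\lambda+E},
\end{equation}
which also holds trivially if $\varphi(\lambda)=0$. Taking the upper limit over $\lambda$ shows that $h_b$ exists. Then \eqref{eq:liminf} is the first inequality.

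\emph{Scaling down.} Let $\Lambda\ge2\lambda$ and $N=\Lambda/(\lambda-E)$. Let $0<u\le\varphi(\Lambda)$ be finite, and take the certificate $U$ for $\Lambda$ from Lem.~\ref{lem:extract}. By Thm.~\ref{thm:scale}(b), $U/N$ with the same routes is a certificate for $\lambda$ of level $u/N$ and loss $E+\varepsilon_0$. Lem.~\ref{lem:use} gives
\[
\varphi(\lambda+K)\ge\frac{\varphi(\Lambda)}{\Lambda}\,(\lambda-E)-3nE,
\]
which again is trivial if $\varphi(\Lambda)=0$. Let $\Lambda\to\infty$.
\end{proof}

\begin{thm}[Exponent]\label{thm:exponent}
Let $\C$ be an EC with weights or priorities. The limit
\[
h(\C)=\lim_{\lambda\to\infty}\frac{\ln T_\C(\lambda)}{\lambda}
\]
exists. If $\C$ is good, then $h(\C)=\infty$ and $f(\lambda)=0$ for all large $\lambda$. Otherwise $h(\C)\le n\ln(1/\mu)$, and for all large $\lambda$,
\[
|\ln T_\C(\lambda)-h(\C)\lambda|\le\lambda^{5/6}\qquad\text{and}\qquad|\ln f(\lambda)+h(\C)\lambda|\le\lambda^{5/6}.
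\]
In that case, one state $b$ satisfies $f_b(\lambda)\le\exp(-h(\C)\lambda+\lambda^{5/6})$ for all large $\lambda$.
\end{thm}
\begin{proof}
Apply Prop.~\ref{prop:base} to each state $b$ of $\C$. For parity, do so through Lem.~\ref{lem:parity}, which at most squares $m$. Put $h=\max_bh_b$.

If $\C$ is good, then some $h_b$ is infinite by Lem.~\ref{lem:renewal}(b). The second inequality of Prop.~\ref{prop:base} then gives $f_b(\lambda)=0$ for all large $\lambda$.

Otherwise $h_b\le n\ln(1/\mu)$ for every $b$, again by Lem.~\ref{lem:renewal}(b). Prop.~\ref{prop:base} then gives $|\ln f_b(\lambda)+h_b\lambda|\le m^{O(1)}\lambda^{0.8}$, which is at most $\frac12\lambda^{5/6}$ for large $\lambda$. By Lem.~\ref{lem:renewal}(a), $\ln T_\C(\lambda)$ and $-\ln f(\lambda)$ differ by at most $\ln(n\lambda)$.
\end{proof}

\paragraph{Classification.}
It remains to tell when the exponent is positive. A \emph{zero-EC} is an EC in which every cycle has total weight $0$.

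\begin{thm}[Gap]\label{thm:class}
An EC $\C$ has $h(\C)>0$ if and only if
\begin{itemize}
\item (parity) it contains an EC whose least priority is even;
\item (mean-payoff) it has positive gain or contains a zero-EC.
\end{itemize}
This is decidable in polynomial time, even with binary weights. If $h(\C)=0$, then $T_\C(\lambda)=O(\lambda^2)$, with a constant that depends on $\C$.
\end{thm}
\begin{proof}
\emph{The conditions suffice.} In an EC with even least priority, every window is closed once a state of that priority has been read. In a zero-EC, the weights have the form $z(s)-z(s')$, so every window is closed on entering a state that minimizes $z$. In both cases, play uniformly at random in the sub-EC. With positive gain, play in a recurrent class of positive mean payoff and apply Azuma's inequality. Each time we obtain constants $\alpha,\beta>0$ such that $\ell_t>\lambda$ has probability at most $\alpha e^{-\beta\lambda}$, for all $t$ and $\lambda$. A union bound gives $T_\C(\lambda)=\Omega(e^{\beta\lambda})$.

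\emph{Parity, when the condition fails.} A run with infinitely many rounds satisfies the parity objective, which now has probability $0$ under every strategy. So in the MDP of Lem.~\ref{lem:parity}, no state $(s,\infty)$ lies in an EC. The expected number of rounds is then bounded, and $T_\C(\lambda)=O(\lambda)$.

\emph{Mean-payoff, when the condition fails.} The gain is at most $0$. With $z$ as in Sect.~\ref{sec:prelim}, the process $X_t=w(a_0)+\dots+w(a_{t-1})+z(s_t)$ is a supermartingale. Call an action \emph{tight} if it leaves $X$ unchanged for every successor. There is $\eta>0$ such that every other action decreases $X$ by at least $\eta$ with probability at least $\mu$.

Let $Q_t=\max_{j\le t}X_j-X_t$ and $\xi=X_{t+1}-X_t$, so that $Q_{t+1}=\max\{0,Q_t-\xi\}$. By convexity, $Q_{t+1}^2-Q_t^2+2Q_t\xi\ge0$, and this quantity equals $\xi^2$ when $\xi\le0$. Since $\xi$ has non-positive conditional mean, each non-tight action increases $Q^2$ by at least $\mu\eta^2$ in conditional expectation. Up to the first miss, $Q_t\le W\lambda+2\max_s|z(s)|$. So the expected number of non-tight actions before the first miss is $O(\lambda^2)$.

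Tight actions contain no EC, since it would be a zero-EC. The expected time between two non-tight actions is therefore bounded, and $T_\C(\lambda)=O(\lambda^2)$.

\emph{Complexity.} For parity, test for each even $i$ whether the states of priority at least $i$ contain an EC through a state of priority $i$. For mean-payoff, compute the gain and $z$. Suppose that the gain is at most $0$. Under uniform play in a zero-EC, $X$ is a bounded supermartingale. It converges, so all actions of the zero-EC are tight. It thus suffices to look for an EC of tight actions.
\end{proof}

\section{General MDPs}\label{sec:general}

\paragraph{The law.}
We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{thm}[Optimal growth]\label{thm:law}
Let $\M$ be an MDP with weights or priorities.
\begin{enumerate}
\item[(a)] Under every strategy, almost every run that settles in a MEC $\C$ has $R\ge1/h(\C)$. If $h(\C)=0$, almost every such run has, for each $\varepsilon>0$, infinitely many $t$ with $\ell_t>t^{1/2-\varepsilon}$.
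\item[(b)] In every MEC $\C$, some pure strategy achieves $R=1/h(\C)$ almost surely from every state.
\item[(c)] For $0\le\kappa<\infty$, the maximal probability of $\LW(\kappa)$ is attained. It equals the maximal probability of reaching a MEC $\C$ with $1/h(\C)\le\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $h=h(\C)$.

(a) We may assume $h<\infty$. Let $\kappa>0$ satisfy $\kappa h<1$, and put $\lambda_j=\lceil\kappa\ln2^{j+1}\rceil$. Consider the steps in $[2^j,2^{j+1})$, with rounds counted from time $2^j$. Let $A_j$ be the event that these steps use only actions of $\C$ and contain no miss for deadline $\lambda_j$. Changing the strategy so that it stays in $\C$ after time $2^j$ does not decrease the probability of $A_j$. By Markov's inequality and Thm.~\ref{thm:exponent}, this probability is therefore at most
\[
T_\C(\lambda_j)/2^j=2^{(\kappa h-1+o(1))j}.
\]
By the Borel--Cantelli lemma, almost surely only finitely many $A_j$ occur. So on almost every run that settles in $\C$, for all but finitely many $j$, some $t\in[2^j,2^{j+1})$ has $\ell_t>\lambda_j\ge\kappa\ln t$. Let $\kappa$ increase to $1/h$ along a sequence.

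If $h=0$, use the same argument with $\lambda_j=\lceil2^{(j+1)(1/2-\varepsilon)}\rceil$ and the bound $T_\C(\lambda)=O(\lambda^2)$.

(b) By (a), it suffices to achieve $R\le1/h$, and there is nothing to do if $h=0$. If $h=\infty$, go to a state from which misses can be avoided forever, and avoid them. Otherwise take $b$ from Thm.~\ref{thm:exponent} and put
\[
\lambda_j=\big\lceil\big(\ln j+(\ln j)^{0.9}\big)/h\big\rceil\qquad(j\ge2).
\]
For all but finitely many $j$ we have $f_b(\lambda_j)\le j^{-1}\exp(-\frac12(\ln j)^{0.9})$, which is summable.

The strategy goes to $b$ and runs trials $j=2,3,\dots$ Trial $j$ counts rounds afresh, and plays a pure optimal return strategy for deadline $\lambda_j$ until a return or a miss. One of the two occurs almost surely, as $T_\C(\lambda_j)$ is finite. After a miss, the strategy goes back to $b$ before the next trial.

Almost surely, only finitely many trials end in a miss. From then on, every time $t$ lies in a successful trial $j\le t+2$. So $\ell_t\le\lambda_j\le(1/h+o(1))\ln t$.

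(c) The upper bound follows from (a). For the lower bound, reach these MECs with maximal probability and then apply (b). This works because $R$ is prefix-independent.
\end{proof}

\paragraph{Algorithms.}
The error bound of Thm.~\ref{thm:exponent} lets us read the exponent off a single unfolding of polynomial depth.

\begin{thm}\label{thm:algo}
\leavevmode
\begin{enumerate}
\item[(a)] Given an EC $\C$ and a rational $\varepsilon>0$, one can decide whether $h(\C)=\infty$, and otherwise compute $h(\C)$ within $\varepsilon$. This takes time polynomial in the size of $\C$ and in $1/\varepsilon$, with weights in unary.
\item[(b)] The maximal probability of $\{R<\infty\}$ is computable in polynomial time. For parity, it equals the maximal probability of the classical parity objective.
\item[(c)] The maximal probability of $\LW(\kappa)$ is computable for every rational $\kappa>0$ that is not one of the at most $|S|$ critical values $1/h(\C)$, with $\C$ a MEC.
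\end{enumerate}
\end{thm}
\begin{proof}
(a) Take $\lambda=\lceil\max\{m^{c_0},(2/\varepsilon)^6\}\rceil$. Compute $f(\lambda)$ exactly, by solving $n$ reachability problems in unfoldings of polynomial size. By Thm.~\ref{thm:exponent} and Lem.~\ref{lem:renewal}(b), $f(\lambda)=0$ if and only if $h(\C)=\infty$. Otherwise $-\ln f(\lambda)/\lambda$ is within $\lambda^{-1/6}\le\varepsilon/2$ of $h(\C)$, and it suffices to evaluate it within $\varepsilon/2$.

(b) By Thm.~\ref{thm:law}, this is the maximal probability of reaching a MEC with $h>0$. Thm.~\ref{thm:class} identifies these MECs. For parity, they are exactly the MECs in which the parity objective can be won almost surely, and in the others it has probability $0$.

(c) Approximate each $h(\C)$ until it is separated from $1/\kappa$, and apply Thm.~\ref{thm:law}(c).
\end{proof}

\section{Limitations and perspectives}\label{sec:concl}

\paragraph{Exact values.}
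We approximate the exponent but give no closed form. We do not know whether comparing it with a given rational is decidable, which is why Thm.~\ref{thm:algo}(c) excludes the critical values. The approximation is additive in $h$, so computing $1/h$ is expensive when $h$ is very small.

\paragraph{Error terms.}
We have not optimized the power $5/6$ or the constant $c_0$, and the algorithm as stated is not practical. In Fig.~\ref{fig:ex}, $\ln f(\lambda)+h\lambda$ is bounded. The true order of this error in general is open.

\paragraph{Games and several dimensions.}
Our results concern one controller and one window objective. In a stochastic game, the opponent may prevent returns to any chosen state, so the certificates of Sect.~\ref{sec:ec} would have to be replaced. With several weight functions, windows in different dimensions need not close together, and Lem.~\ref{lem:edit} protects the sign of only one sum. We do not know whether an exponent exists in either setting.

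\end{document}
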